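\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{On the Anosov property for cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each zero of a self-dual cyclic Higgs bundle of rank $n$ we attach an explicit polynomial whose roots are roots of unity. When no coefficient vanishes, we prove that the holonomy is projective Anosov for all large multiples of the Higgs field if and only if, up to one global change of sign of the variable, all of these polynomials have positive coefficients. As an application, we answer a question of Sagman--To\v{s}i\'c affirmatively at high energy, in types $\mathrm A$ and $\mathrm C$ and in every rank, when the simple root components of the Higgs field have simple zeros.
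\end{abstract}
\maketitle

\section{Introduction}
Fix a closed Riemann surface $S$ of genus at least $2$, write $\mathcal K$ for its canonical bundle, and let $n\geq3$. Solving Hitchin's equations turns a polystable $\SL(n,\C)$-Higgs bundle $(E,\phi)$ into a representation of $\pi_1(S)$. A basic problem is to read off from $(E,\phi)$ whether this representation is Anosov, and hence discrete and faithful. We study this problem for the following bundles.

\begin{defn}
A Higgs bundle $(E,\phi)$ with trivial determinant is \emph{cyclic} if $E=L_1\oplus\dots\oplus L_n$ is a sum of line bundles and $\phi$ is a sum of non-zero maps $\phi_k:L_k\to L_{k+1}\otimes\mathcal K$, $k\in\Z/n\Z$. Let $D_k$ be the divisor of $\phi_k$. We call $(E,\phi)$ \emph{self-dual} if $D_k=D_{n-k}$ for all $k$.
\end{defn}

No proper non-zero graded subbundle is $\phi$-invariant. So for each $t\in\C^*$, the bundle $(E,t\phi)$ has a unique harmonic metric of determinant one that makes the $L_k$ orthogonal \cite{AG}. Let $\rho_t:\pi_1(S)\to\SL(n,\C)$ be the resulting holonomy.

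\subsection{Stokes polynomials}
Let $Z$ be the zero set of the $n$-differential $q=\phi_0\cdots\phi_{n-1}$. For $P\in Z$, put $d_k=D_k(P)$, $N=n+\sum_kd_k$ and $\omega^p=e^{2\pi ip/N}$. Define $p_1<\dots<p_n$ by
\[
p_{k+1}-p_k=d_k+1,\qquad p_1+\dots+p_n=0.
\]
The $p_k$ occupy $n$ of the $N$ classes in $(p_1+\Z)/N\Z$. We call the other classes \emph{holes}.

\begin{defn}
The \emph{Stokes polynomial} at $P$ is
\[
H_P(X)=\prod_{p\text{ a hole}}(1-\omega^pX)=\sum_{m=0}^{N-n}h_mX^m.
\]
\end{defn}
It depends only on the vanishing orders at $P$. In the self-dual case $p_{n+1-k}=-p_k$, so the $h_m$ are real.

\begin{thma}
Let $(E,\phi)$ be a self-dual cyclic Higgs bundle.
\begin{enumerate}
\item Suppose there is an $\epsilon\in\{1,-1\}$ such that, for every $P\in Z$, all coefficients of $H_P(\epsilon X)$ are positive. Then $\rho_t$ is projective Anosov whenever $|t|$ is large enough.
\item Suppose there is no such $\epsilon$, and no coefficient of any $H_P$ is zero. Then every large enough circle $|t|=R$ contains a point at which $\rho_t$ is not projective Anosov.
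\end{enumerate}
\end{thma}

Thus, apart from the case of a vanishing coefficient, the projective Anosov property at high energy is decided by a finite computation. It does not depend on $S$ or on the positions of the zeros.

Representations in the Hitchin section are Anosov by Labourie \cite{Lab}. Outside the higher Teichm\"uller spaces, Anosov holonomy has been established for families of cyclic Higgs bundles for $\mathrm{SO}(2,3)$ by Filip \cite{Fil} and Zhang \cite{Zh}, and for $\SL(3,\R)$ by Bronstein--Davalo \cite{BD}. Bronstein--Davalo--Li \cite{BDL} treat the minimal Slodowy slices and two further families, and they discuss parallel work of Davalo--Evans on $\mathrm G_2$. These results hold at every energy, but concern cyclic symmetries of small order. Theorem A allows every order and all vanishing orders, and it has a converse.

\subsection{Nested divisors}
In \cite[Theorem C']{ST}, Sagman and To\v{s}i\'c show that the condition
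\begin{equation}\label{eq:ST}
D_0>D_1\geq D_2\geq\dots\geq D_\ell=0
\end{equation}
prevents the harmonic map of a Coxeter cyclic $G$-Higgs bundle from being tangent to a flat. They then ask whether such bundles have Anosov holonomy. For $G=\SL(n,\C)$ and $G=\mathrm{Sp}(n,\C)$, their bundles become, in the defining representation, self-dual cyclic bundles satisfying \eqref{eq:ST} with $\ell=\lfloor n/2\rfloor$.

\begin{thmb}
Let $(E,\phi)$ be a self-dual cyclic Higgs bundle with $D_0\geq D_1\geq\dots\geq D_\ell=0$, and assume that $D_1$ is reduced. Then $\rho_t$ is projective Anosov whenever $|t|$ is large enough.
\end{thmb}

The multiplicities of $D_0$ are arbitrary here. The nesting of the divisors matters: if the zeros are pulled apart, the conclusion can fail.

\begin{corc}
Let $4\nmid n$, and let $(E,\phi)$ be a self-dual cyclic Higgs bundle such that $D_0+\dots+D_\ell$ is reduced. Suppose that $D_k\ne0$ and $D_{k'}\neq0$ for some $0\le k<n/4<k'\leq\ell$. Then every large enough circle $|t|=R$ contains a point at which $\rho_t$ is not projective Anosov.
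\end{corc}

\begin{remark}
Theorem B does not settle the question of \cite{ST} in full. It says nothing about small $|t|$ or about the exceptional groups, and it assumes that $D_1$ is reduced. For any given bundle, the last assumption can be replaced by a check of its Stokes polynomials. By Theorem A, it could be dropped altogether given a positive answer to the question below.
\end{remark}

\begin{que}
If $d_k=d_{n-k}$ and $d_0\geq d_1\geq\dots\geq d_\ell=0$, are all coefficients of the Stokes polynomial positive?
\end{que}

\subsection{The proofs}
Away from $Z$, the flat connection is exponentially close to a diagonal one, as Collier--Li showed for the Hitchin section \cite{CL}. Near a zero, it converges to a radial solution of the tt*-Toda equations. These solutions and their Stokes data are known from Guest--Its--Lin \cite{GIL} and Mochizuki \cite{Mo}, and similar formulas occur in the ODE/IM correspondence \cite{DDT}. In \S\ref{sec:models} we derive the few facts that we need, in order to fix signs. Following holonomy through the zeros by means of positive Stokes data is an idea of Loftin--Tamburelli--Wolf \cite{LTW}, who treat Hitchin representations for $n=3$; see also \cite{Ma}.

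The difficulty is that the Anosov property requires a uniform gap along \emph{all} geodesics. In certain critical directions, the two largest eigenvalues of the diagonal connection are equal. Along a flat cylinder in such a direction, the gap comes from the exponentially small error term, so we need the sign of that term. In \S\ref{sec:cones} we show that one scalar mode $\gamma$ of the Toda field dominates the others and has a fixed sign. We then follow the geodesics of a metric built from $\gamma$. Their bending cancels the leading term of indefinite sign, and we obtain an invariant cone field. For earlier uses of cone fields to prove domination, see \cite{BG,BD,BDL}. The converse is proved in \S\ref{sec:converse}, and Theorem B and Corollary C in \S\ref{sec:positive}.

\section{Preliminaries}
Throughout, $(E,\phi)$ is a self-dual cyclic Higgs bundle. We set
\[
\tau=\pi/n,\qquad \zeta=e^{2i\tau},\qquad b=2\sin\tau,\qquad \bar k=k-\tfrac{n+1}2.
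\]
The positive constants $C$ and $\kappa$ may change from line to line. Unless stated otherwise, they do not depend on $t$.

\subsection{The Toda field}
A \emph{natural coordinate} on $S\setminus Z$ is a local coordinate $w$ with $dw^n=(-t)^nq$. Let $r$ be the distance to $Z$ in the flat metric $|dw|^2=|t|^2|q|^{2/n}$. A \emph{natural frame} consists of local holomorphic sections $\xi_k$ of $L_k$ such that $t\phi(\xi_k)=-\xi_{k+1}dw$ and $\xi_1\wedge\dots\wedge\xi_n$ is constant of norm one. Given $w$, it is unique up to a common constant of modulus one.

The functions $f_k=\log|\xi_k|$ are globally defined on $S\setminus Z$, and their sum is zero. Hitchin's equations read
\begin{equation}\label{eq:toda}
\Delta f_k=2(e^{u_{k-1}}-e^{u_k}),\qquad u_k=2(f_{k+1}-f_k),
\end{equation}
where $\Delta=4\partial_w\partial_{\bar w}$. For two solutions $f$ and $f'$, summation by parts gives
\begin{equation}\label{eq:sub}
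\Delta|f-f'|^2\geq2\sum_k(u_k-u'_k)(e^{u_k}-e^{u'_k})\geq0.
\end{equation}

Near $P\in Z$, choose a coordinate $z$ for which $w=z^{N/n}$ is natural. Choose holomorphic frames $\eta_k$ of $L_k$, with constant determinant of norm one, such that $t\phi(\eta_k)=-\frac Nnz^{d_k}\eta_{k+1}dz$. On the universal cover of the punctured disc,
\begin{equation}\label{eq:frames}
\xi_k=z^{\nu_k}\eta_k,\qquad \nu_k=p_k-\tfrac Nn\bar k,
\end{equation}
is a natural frame. In particular $f_k-\nu_k\log|z|$ is smooth at $P$.

\begin{lem}\label{lem:decay}
The vector $f$ is odd, meaning that $f_{n+1-k}=-f_k$. Moreover, $|f|+|\nabla f|\leq Ce^{-\kappa r}$ wherever $r\geq1$.
\end{lem}
\begin{proof}
The functions $f'_k=-f_{n+1-k}$ solve \eqref{eq:toda}, and by self-duality $f-f'$ is smooth on $S$. Integrating \eqref{eq:sub} gives $u=u'$, and so $f=f'$.

Next put $F=|f|^2$ and apply \eqref{eq:sub} with $f'=0$. Since $\sum u_k=0$, we have $\max u_k\geq\kappa|f|$, and therefore $\Delta F\geq\kappa(F+F^2)$. Every point is the centre of an immersed flat disc of radius $r$. The Keller--Osserman estimate for $\Delta F\geq\kappa F^2$ gives $F\leq C/r^2$. Comparing $F$ with a multiple of the Bessel function $I_0(\sqrt\kappa|w|)$ on the disc of radius $r-\frac14$ then gives exponential decay. Interior estimates for \eqref{eq:toda} give the bound on $\nabla f$.
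\end{proof}

For small $f$, equation \eqref{eq:toda} takes the form
\begin{equation}\label{eq:linear}
\Delta f=4\mathsf Lf+O(|f|^2),\qquad(\mathsf Lf)_k=2f_k-f_{k-1}-f_{k+1}.
\end{equation}
On odd vectors, the least eigenvalue of $\mathsf L$ is $b^2$. It is simple, with eigenvector $(\sin2\bar k\tau)_k$. Let $f^\perp$ be the part of $f$ orthogonal to this eigenvector, and define the \emph{lightest mode}
\[
\gamma=\frac1n\sum_kf_k\sin2\bar k\tau.
\]

\subsection{Parallel transport}\label{sec:transport}
We write sections in the unitary frame $e^{-f_k}\xi_k$, and regard $f$ as a diagonal matrix. Let $\mathsf C$ be the cyclic shift taking the $k$th basis vector to the $(k+1)$st. Consider a curve parametrized by flat arclength, with tangent $e^{i\theta}$, and let $\partial_\perp$ be the derivative in the direction $ie^{i\theta}$. Flat sections satisfy $s'=As$, where
\begin{equation}\label{eq:ode}
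A=e^{i\theta}e^f\mathsf Ce^{-f}+e^{-i\theta}e^{-f}\mathsf C^{-1}e^f+i\partial_\perp f=A_0(\theta)+B.
\end{equation}
Here $A_0(\theta)=e^{i\theta}\mathsf C+e^{-i\theta}\mathsf C^{-1}$, and $|B|\leq C(|f|+|\nabla f|)$ for $r\ge1$. For $j\in\Z$, set
\[
e_j=n^{-1/2}(e^{2ij\bar k\tau})_{k=1}^n,\qquad\lambda_j(\theta)=2\cos(\theta-2j\tau),\qquad\Lambda_j(w)=2\re(\zeta^{-j}w).
\]
Any $n$ consecutive $e_j$ form an orthonormal basis, and $e_{j+n}=(-1)^{n-1}e_j$. We have $\mathsf Ce_j=\zeta^{-j}e_j$ and $A_0e_j=\lambda_je_j$. When $f=0$, the sections $e^{\Lambda_j}e_j$ are flat.

Let $U$ be the diagonal matrix with $Ue_j=e_{j+1}$. Replacing $w$ by $\zeta^{-1}w$ changes the natural frame by $U$. So the sequence $(e_j)$ is intrinsic, up to a shift of the index and a common unit scalar.

The top eigenvalue of $A_0(\theta)$ is simple unless $\theta$ is an odd multiple of $\tau$. We call these directions \emph{critical}. For $\theta=\tau+\varphi$, the block of $A$ on the span of $e_0,e_1$ is
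\begin{equation}\label{eq:block}
2\cos\tau\cos\varphi+
\begin{pmatrix}-b\sin\varphi&2b\gamma\cos\varphi-\partial_\perp\gamma\\
2b\gamma\cos\varphi+\partial_\perp\gamma&b\sin\varphi\end{pmatrix}+O(|f|^2).
\end{equation}
To see this, note that the linear part of $B$ is $e^{i\theta}[f,\mathsf C]-e^{-i\theta}[f,\mathsf C^{-1}]+i\partial_\perp f$. Since $f$ is odd, its block is $\left(\begin{smallmatrix}0&i\gamma\\-i\gamma&0\end{smallmatrix}\right)$. Finally, $e^{i\theta}(\zeta^{-1}-1)=-ibe^{i\varphi}$.

We will use Levinson's theorem \cite[Theorem 1.3.1]{Ea} in the following form. If $\theta$ is constant and $B$ is integrable on a half-line, then $s'=(A_0(\theta)+B)s$ has a basis of solutions $e^{\lambda_jx}(e_j+o(1))$. In particular, for each non-zero solution there is an eigenvalue $\lambda$ such that $e^{-\lambda x}s(x)$ converges to a non-zero $\lambda$-eigenvector.

\subsection{Anosov representations}
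Let $\sigma_1\geq\sigma_2$ denote the two largest singular values of a linear map, and $|a|$ the word length of $a\in\pi_1(S)$. By \cite{KLP,BPS}, a representation $\rho$ is \emph{projective Anosov} if and only if there is a $\kappa>0$ with
\begin{equation}\label{eq:anosov}
\frac{\sigma_1}{\sigma_2}(\rho(a))\geq\kappa e^{\kappa|a|}\qquad\text{for all }a\in\pi_1(S).
\end{equation}
In that case $\rho(a)$ is proximal for each $a\neq1$. Moreover, the attracting line of $\rho(a)$ lies in the repelling hyperplane of $\rho(a')$ exactly when the attracting fixed point of $a$ in $\partial\pi_1(S)$ is the repelling fixed point of $a'$ \cite{GW}.

\section{Local models}\label{sec:models}
Fix $P\in Z$. As $|t|\to\infty$, the coordinate $z$ is defined on larger and larger discs, on which $r=|w|$.

\subsection{Convergence}
\begin{lem}\label{lem:model}
As $|t|\to\infty$, the harmonic metric and the flat connection, written in the coordinate $z$ and the frame $\eta$, converge smoothly on compact subsets of $\C$. The limiting Toda field $f^P$ is radial. There is a constant $K$ such that, as $r\to\infty$,
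\begin{equation}\label{eq:bessel}
\gamma^P=K\,K_0(2br)+O(e^{-(2b+\kappa)r}),\qquad (f^P)^\perp=O(e^{-(2b+\kappa)r}),
\end{equation}
and the same holds for first derivatives. Here $K_0$ is the modified Bessel function.
\end{lem}
\begin{proof}
Let $f$ and $f'$ be the fields for two large values of $t$, each possibly composed with a rotation. Their difference is smooth at $z=0$. By \eqref{eq:sub} and Lemma \ref{lem:decay}, $|f-f'|\leq Ce^{-\kappa R}$ on $\{r\leq R\}$ once both values are large in terms of $R$. So there is a locally uniform limit, and it is radial. Elliptic regularity for $\log|\eta_k|$ makes the convergence smooth.

By \eqref{eq:linear} and Kato's inequality, $\Delta|f^P|\geq(4b^2-C|f^P|)|f^P|$ for large $r$. Hence $|f^P|=O(e^{-3br/2})$. Each $\mathsf L$-eigencomponent of $f^P$ is therefore a decaying solution of a modified Bessel equation with source $O(e^{-3br})$. Variation of constants gives \eqref{eq:bessel}.
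\end{proof}

We call the limit the \emph{model} at $P$, and identify its flat sections with their values at $z=0$. On the universal cover of $\C^*$, the argument $\arg w$ is a real number. One turn around $P$ increases it by $\Theta=2N\tau$. The $j$th \emph{outgoing sector} and the $j$th \emph{incoming sector} are, respectively,
\[
|\arg w-2j\tau|\leq\tau\qquad\text{and}\qquad|\arg w-2j\tau-\pi|\leq\tau.
\]
These are the sets where $\lambda_j$ is the top eigenvalue for radial motion away from, and towards, the origin.

\subsection{Stokes data}
\begin{lem}\label{lem:recessive}
The model has a unique flat section $v_j$ such that $e^{-\Lambda_j}v_j\to e_j$ as $r\to\infty$, uniformly on each bounded neighbourhood of the $j$th incoming sector. The dual bundle has a unique flat section $v_j^*$ such that $e^{\Lambda_j}v_j^*\to e_j^*$ in the same sense on the $j$th outgoing sector.
\end{lem}
\begin{proof}
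On a ray $\arg w=\theta$ in the incoming sector, traversed outwards, $A_0(\theta)-\lambda_j(\theta)\geq0$. So the Volterra equation
\[
y(r)=e_j-\int_r^\infty e^{(r-r')(A_0-\lambda_j)}B\,y(r')\,dr'
\]
has a solution $y=e_j+O(e^{-\kappa r})$, uniformly and continuously in $\theta$. Let $v^\theta$ be the flat section equal to $e^{\Lambda_j}y$ on the ray.

For $\theta$ in the interior of the sector, $\lambda_j$ is strictly the least eigenvalue, so $v^\theta$ spans the sections of least growth. Parallel transport from $re^{i\theta}$ to $re^{i\theta'}$ changes norms by a factor of at most $e^{Cr|\theta-\theta'|}$. Hence the line $\C v^\theta$ is locally constant. Fix $\theta_0$ and write $v^{\theta_0}=c(\theta)v^\theta$. By \eqref{eq:ode}, the $e_j$-component of $e^{-\Lambda_j}v^{\theta_0}$ has angular derivative $O(re^{-\kappa r})$, locally uniformly in $\theta$. Its limit $c(\theta)$ is therefore constant. By continuity, $v^\theta$ is constant on the closed sector.

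Over bounded distances, parallel transport converges to that for $f=0$ as $r\to\infty$. This extends the limit to bounded neighbourhoods. The dual statement has the same proof.
\end{proof}

\begin{prop}\label{prop:stokes}
For $0\leq i-j\leq N-n$ we have $v_j^*(v_i)=h_{i-j}$. The constant in \eqref{eq:bessel} is $K=h_1/2\pi$.
\end{prop}
\begin{proof}
Since $f^P$ is radial and $U\mathsf CU^{-1}=\zeta\mathsf C$, the formula $(Ms)(w)=Us(\zeta^{-1}w)$ defines an operator on flat sections. By \eqref{eq:frames}, it acts on values at the origin as $\operatorname{diag}(\omega^{p_k})$. By uniqueness, $v_{j+1}=Mv_j$ and $v_{j+1}^*=v_j^*M^{-1}$. Hence $v_j^*(v_i)=c_{i-j}$, where $c_m=v_0^*(M^mv_0)$.

\emph{Step 1: $c_m=0$ for $-n<m<0$.} For a flat section $s\neq0$, let $\iota_s(\theta)=\lim r^{-1}\log|s(re^{i\theta})|$. This is a Lipschitz function, and at each $\theta$ it equals one of the $\lambda_k(\theta)$. The function $\log|s|$ is subharmonic, being the composition of a convex function with the harmonic map. So its rescaled limit $r\iota_s(\theta)$ is subharmonic. That is, $\iota_s''+\iota_s\geq0$, and the slope of $\iota_s$ can only jump upwards.

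Now take $s=v_j$, and let $\psi$ be the angle measured from the centre of its sector. Near $\psi=0$ we have $\iota_s=-2\cos\psi$. Two distinct functions $\lambda_k$ have opposite slopes wherever they agree. Leaving the branch $-2\cos\psi$ at a point with $0<|\psi|<\pi$ would therefore make the slope jump downwards. So $\iota_s=-2\cos\psi$ for $|\psi|\leq\pi$, and the same holds for $v_j^*$. If $-n<m<0$, the centres of the sectors of $v_0^*$ and $v_m$ are less than $\pi$ apart. Both sections then decay along the bisector, and their constant pairing is zero.

\emph{Step 2: $c_0=1$ and $c_1=2\pi K$.} Consider the line $w=e^{i\tau}(x+i\varrho)$, with $\varrho$ large. Along it, $\arg w$ decreases from $\pi+\tau$ to $\tau$, and $\Lambda_1-\Lambda_0=2b\varrho$. Let $i,j\in\{0,1\}$. The function $y=e^{-\Lambda_i}v_i$ tends to $e_i$ as $x\to-\infty$, and so
\[
y(x)=e_i+\int_{-\infty}^xe^{(x-x')(A_0(\tau)-2\cos\tau)}B\,y(x')\,dx'.
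\]
The exponential has norm at most one, and $\|B\|_{L^1}=O(e^{-2b\varrho})$ by \eqref{eq:bessel}. Pairing with $e^{\Lambda_j}v_j^*$ and letting $x\to+\infty$, we get
\[
e^{\Lambda_j-\Lambda_i}c_{i-j}=\delta_{ji}+\int_\R B_{ji}\,dx+O(e^{-4b\varrho}).
\]
For $i=j$, letting $\varrho\to\infty$ gives $c_0=1$. Now add the two equations with $i\neq j$, and use $c_{-1}=0$, \eqref{eq:block} and \eqref{eq:bessel}. This gives
\[
e^{-2b\varrho}c_1=4b\int_\R\gamma^Pdx+o(e^{-2b\varrho})=(2\pi K+o(1))e^{-2b\varrho},
\]
because $\int_\R K_0(2b\sqrt{x^2+\varrho^2})\,dx=\frac\pi{2b}e^{-2b\varrho}$.

\emph{Step 3.} The sequence $c_m$ obeys the linear recurrence given by the characteristic polynomial of $M$. With the initial values found above,
\[
\sum_{m\geq0}c_mX^m=\prod_{k=1}^n\frac1{1-\omega^{p_k}X}=\frac{H_P(X)}{1-\omega^{Np_1}X^N}.
\]
So $c_m=h_m$ for $0\leq m\leq N-n$.
\end{proof}

\section{An invariant cone field}\label{sec:cones}
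In this section we prove Theorem A(1). Replace $e_j,v_j,v_j^*,U,\gamma,h_m$ by $\epsilon^je_j,\epsilon^jv_j,\epsilon^jv_j^*,\epsilon U,\epsilon\gamma,\epsilon^mh_m$. Formula \eqref{eq:block}, Lemma \ref{lem:recessive} and Proposition \ref{prop:stokes} keep their form. We may thus assume that all $h_m$ are positive at every zero.

\subsection{The lightest mode dominates}
\begin{lem}\label{lem:dominate}
For each large enough $R$, the following holds when $|t|$ is large. On $\{r\geq R+2\}$ we have $\gamma>0$ and $|f|+|\nabla f|\leq C\gamma$. The same is true in each model.
\end{lem}
\begin{proof}
Since $K=h_1/2\pi>0$, the claim for the models follows from \eqref{eq:bessel}. For large $R$, that formula also gives $\gamma^P>|(f^P)^\perp|$ at $r=R$. Hence $\gamma>|f^\perp|$ on the boundary of $\{r\geq R\}\subset S$ when $|t|$ is large.

Suppose that $\gamma-|f^\perp|$ has a negative minimum on this region. Let $\chi$ be the value of $f^\perp/|f^\perp|$ at a minimum point, or $\chi=0$ if $f^\perp$ vanishes there. The smooth function $\gamma-\langle f^\perp,\chi\rangle$ has a minimum at the same point. By \eqref{eq:linear}, there is a constant $b'>b$ such that, at this point,
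\[
0\leq4b^2\gamma-4b'^2|f^\perp|+C|f|^2\leq-\kappa|f|+C|f|^2.
\]
The second inequality uses $\gamma<|f^\perp|$. Since $f\neq0$ there, this contradicts Lemma \ref{lem:decay} for large $R$.

Thus $|f|\leq C\gamma$ and $|\Delta\gamma|\leq C\gamma$ on $\{r\geq R\}$. The strong maximum principle gives $\gamma>0$. Where $r\geq R+2$, Harnack's inequality bounds $|f|$ on the unit disc about a point by $C\gamma$ at that point. Interior estimates then bound $|\nabla f|$.
\end{proof}

\subsection{An auxiliary metric}
Fix $R$ as in Lemma \ref{lem:dominate}, so large that $(\gamma^P)'<0$ for $r\geq R-1$ and all $P$. Choose a smooth function $\hat\gamma^P$ on $(0,\infty)$ with negative derivative, equal to $\gamma^P$ for $r\geq R$ and to a constant minus $\log r$ near $0$. On $S$, let $\hat\gamma=\gamma+\hat\gamma^P-\gamma^P$ on the disc $\{r\leq R\}$ about $P$, and let $\hat\gamma=\gamma$ elsewhere. Fix $\delta>0$ with $\delta|r(\hat\gamma^P)'|\leq1/(n+1)$ for all $r$ and $P$. Put
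\[
g_t=e^{2\delta\hat\gamma}|dw|^2,\qquad g^P=e^{2\delta\hat\gamma^P}|dw|^2.
\]
These metrics have conical singularities at the zeros, and $g^P$ is complete. By Lemma \ref{lem:model}, the ratio $g_t/g^P$ tends to $1$ smoothly on compact subsets of $\C$. With respect to flat arclength, geodesics satisfy
\begin{equation}\label{eq:geodesic}
\theta'=\delta\,\partial_\perp\hat\gamma.
\end{equation}
A \emph{line} is a geodesic defined on $\R$ that minimizes between any two of its points.

\begin{lem}\label{lem:lines}
Each end of a line of $g^P$ converges exponentially, together with its direction, to a Euclidean ray. The limits $\alpha$ and $\beta$ of $\arg w$ at the negative and positive ends can be chosen modulo $\Theta$ so that
\[
\pi<\alpha-\beta<\Theta-\pi.
\]
\end{lem}
\begin{proof}
Along each end $r$ grows linearly, so the first claim follows from \eqref{eq:geodesic}.

Suppose that the line passes through the origin. It then consists of two radial rays. Near the origin, $g^P$ is a flat cone whose angles are those of $|dw|^2$ multiplied by $1-\delta$. By minimality, both angles between the rays are at least $\pi/(1-\delta)$.

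Otherwise, let $\psi=\theta-\arg w$. We have $(\arg w)'=r^{-1}\sin\psi$, which does not vanish, and \eqref{eq:geodesic} gives
\[
\frac{d\psi}{d\arg w}=-\bigl(1+\delta r(\hat\gamma^P)'\bigr)\in\Bigl(-1,-\frac n{n+1}\Bigr].
\]
The total change of $\psi$ has absolute value $\pi$. So the angle swept out by the line lies in $(\pi,\pi+\tau]$. Since $\Theta\geq2\pi+2\tau$, the complementary angle also exceeds $\pi$.
\end{proof}

\subsection{Cones away from the zeros}
Let $\mu(\theta)$ be the mean of the two largest eigenvalues of $A_0(\theta)$. For a Hermitian form $Q$, set
\[
\mathcal L_\theta Q(s)=\frac d{dx}\Big|_{x=0}Q\bigl(e^{x(A_0(\theta)-\mu(\theta))}s\bigr).
\]
Write $s=\sum_{j=0}^{n-1}s_je_j$ and $s^\perp=s-s_0e_0-s_1e_1$. For $|\theta|<\tau$, the form $Q^0=|s_0|^2-\sum_{j\neq0}|s_j|^2$ satisfies $\mathcal L_\theta Q^0>0$.

Near a critical direction we use a form that rotates with $\theta$. Let $\theta=\tau+\varphi$ with $|\varphi|\leq\varphi_0=\min(\tau/2,\delta\pi/8)$, and let $\vartheta=\varphi/\delta$. Define
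\[
y_0=s_0\cos\vartheta+s_1\sin\vartheta,\qquad y_1=-s_0\sin\vartheta+s_1\cos\vartheta,\qquad Q^1_\theta=2\re(y_0\bar y_1)-|s^\perp|^2.
\]
Then
\[
\mathcal L_\theta Q^1_\theta=2b\sin\varphi\sin2\vartheta\,|y|^2+2\sum_{j\geq2}(\mu-\lambda_j)|s_j|^2,
\]
which is positive definite for $\varphi\neq0$.

Translate $Q^0$ and $Q^1$ by powers of $U$, and patch them using a $2\tau$-periodic partition of unity in $\theta$. We obtain a smooth family $Q_\theta$ with the following properties:
\begin{itemize}
\item $Q_{\theta+2\tau}(Us)=Q_\theta(s)$;
\item $Q_\theta=Q^1_\theta$ for $|\theta-\tau|\leq\varphi_0/2$;
\item $\mathcal L_\theta Q_\theta>0$ whenever $\theta$ is not critical.
\end{itemize}
By the first property, $Q$ assigns a well-defined Hermitian form on $E$ to each tangent direction of $S\setminus Z$. For non-critical $\theta$, integrating the third property shows that $Q_\theta$ is positive on the top eigenline of $A_0(\theta)$ and negative definite on the sum of the lower eigenspaces. The latter also holds for critical $\theta$, by inspection. In all cases the signature is $(1,n-1)$.

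Call a geodesic arc \emph{strict} if every non-zero flat section with $Q\geq0$ at its initial point has $Q>0$ at its final point.

\begin{lem}\label{lem:flat}
There is an $R_0\geq R+2$ such that, for $|t|$ large, every non-constant geodesic arc of $g_t$ contained in $\{r\geq R_0\}$ is strict. The same holds for $g^P$.
\end{lem}
\begin{proof}
It suffices to show that $Q(s)'-2\mu Q(s)>0$ for flat $s\neq0$. By Lemma \ref{lem:dominate} and \eqref{eq:geodesic}, both $B$ and $\theta'$ are $O(\gamma)$. By Lemma \ref{lem:decay}, $\gamma$ is as small as we like when $R_0$ is large. If $\theta$ is at distance at least $\varphi_0/2$ from the critical directions, then
\[
Q(s)'-2\mu Q(s)=\mathcal L_\theta Q_\theta(s)+O(\gamma)|s|^2>0.
\]

Otherwise, we may assume that $\theta=\tau+\varphi$ with $|\varphi|<\varphi_0/2$. The antisymmetric part of \eqref{eq:block} rotates $(s_0,s_1)$ at the rate $\partial_\perp\gamma$. By \eqref{eq:geodesic}, this rate is exactly $\vartheta'$. So the antisymmetric part drops out of the equation for $y$, and
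\[
y'=(\mu+\Sigma)y+O(\gamma^2)|s|+O(\gamma)|s^\perp|.
\]
Here $\Sigma$ is real, symmetric and traceless, with off-diagonal entry
\[
\Sigma_{01}=2b\gamma\cos\varphi\cos2\vartheta+b\sin\varphi\sin2\vartheta\geq\kappa\gamma.
\]
We also have $(s^\perp)'=A_0s^\perp+O(\gamma)|s|$. Therefore
\[
Q(s)'-2\mu Q(s)\geq\kappa\gamma|y|^2+\kappa|s^\perp|^2-C\gamma^2|s|^2-C\gamma|s||s^\perp|.
\]
This is positive when $\gamma>0$ is small.
\end{proof}

\subsection{Passing a zero}
From now on, geodesics have unit speed for $g_t$ or $g^P$. Let $T_0$ exceed by one the $g^P$-diameters of all the discs $\{r\leq R_0\}$.

\begin{lem}\label{lem:cross}
There are $T'\geq T\geq T_0$ with the following property for $|t|$ large. If $c:[-T',T']\to\tilde S$ is a minimizing geodesic of $g_t$ with $r(c(0))\leq R_0$, then $c|_{[-T,T]}$ is strict.
\end{lem}
\begin{proof}
We first work in a model. The lines $c$ with $r(c(0))\leq R_0$ form a compact set, and they satisfy $r(c(x))>R_0$ for $|x|\geq T_0$. For $T\geq T_0$, let $\mathcal B_T$ be the set of pairs $(c,[s])$, with $s\neq0$ flat, such that $Q(s)\geq0$ at time $-T$ and $Q(s)\leq0$ at time $T$. These sets are compact, and they decrease with $T$ by Lemma \ref{lem:flat}. We claim that their intersection is empty.

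Suppose that $(c,[s])$ lies in all of them, and take $\alpha,\beta$ from Lemma \ref{lem:lines}. Levinson's theorem applies at both ends of $c$. At the negative end, $s/|s|$ converges to an eigenvector of $A_0(\alpha-\pi)$ on which $Q\geq0$. Its eigenvalue must be the top one. So $s$ belongs to the space of solutions that decay fastest as $x\to-\infty$. By Lemma \ref{lem:recessive}, this space is spanned by the one or two $v_i$ whose incoming sectors contain $\alpha$. After rescaling by a common exponential, these converge to positive multiples of the corresponding $e_i$. Hence either
\begin{equation}\label{eq:incoming}
s=a_0v_i,\qquad\text{or}\qquad s=a_0v_i+a_1v_{i+1}\quad\text{with }\re(a_0\bar a_1)\geq0.
\end{equation}

Whenever $\alpha$ lies in the $i$th incoming sector and $\beta$ in the $j$th outgoing sector, we have $|2(i-j)\tau-(\alpha-\beta-\pi)|\leq2\tau$. The strict inequalities of Lemma \ref{lem:lines} then force $0\leq i-j\leq N-n$. So $v_j^*(v_i)>0$ for all such pairs, by Proposition \ref{prop:stokes}. In particular $v_j^*(s)\neq0$.

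If $\beta$ is not critical, then $[s]$ converges to $[e_j]$ at the positive end, and $Q_\beta(e_j)>0$. If $\beta$ is critical, it lies in two sectors $j$ and $j+1$. The limit of $[s]$ is then in the span of $e_j,e_{j+1}$, with coordinates that are positive multiples of $v_j^*(s)$ and $v_{j+1}^*(s)$. By \eqref{eq:incoming} and the positivity of the pairings,
\[
\re\bigl(v_j^*(s)\overline{v_{j+1}^*(s)}\bigr)>0.
\]
In both cases $Q(s)>0$ for large times, which is a contradiction.

Thus $\mathcal B_T$ is empty for some $T$, and we may use the same $T$ at all zeros. If the lemma failed for this $T$, there would be counterexamples with $|t|\to\infty$ and $T'\to\infty$. A subsequence of the geodesics would converge to a line of some $g^P$, with convergence of directions away from the origin. By Lemma \ref{lem:model}, the offending flat sections, suitably normalized, would subconverge too. This would give an element of $\mathcal B_T$.
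\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Fix $t$ so large that the lemmas apply, and that the components of $\{r\leq R_0\}$ in $\tilde S$ have diameter less than $T$ and are more than $2T$ apart. Constants may now depend on $t$.

Fix $o\in\tilde S$. For $a\in\pi_1(S)$, let $c$ be a minimizing $g_t$-geodesic from $o$ to $a^{-1}o$. Its length $L$ is comparable to $|a|$. For each component of $\{r\leq R_0\}$ that $c$ meets, choose a time at which it does so, and take the interval of radius $T$ about that time. These intervals are disjoint, and $r>R_0$ outside them. After removing pieces of bounded length from its two ends, $c$ is therefore a concatenation of arcs to which Lemma \ref{lem:flat} or Lemma \ref{lem:cross} applies. We can arrange that at least $\kappa L-C$ of them are either arcs of length one in $\{r\geq R_0\}$ or arcs as in Lemma \ref{lem:cross}. These two families are compact modulo $\pi_1(S)$.

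The projectivization of $\{Q>0\}$ is a ball, which we equip with its complex hyperbolic metric. Transport along a strict arc maps one ball onto a relatively compact subset of the next, and so contracts this metric. The contraction is uniform on the two compact families. Hence the transport $G$ along the trimmed geodesic maps the first ball to a set of Fubini--Study diameter at most $Ce^{-\kappa L}$.

The first ball contains a Fubini--Study ball of definite radius. In it we can choose a unit vector $s$ whose component along the first singular direction of $G$ is at least $\kappa$, and a second vector $s'$ that differs from $s$ by $\kappa$ times the second singular direction. Then
\[
Ce^{-\kappa L}\geq\frac{|Gs\wedge Gs'|}{|Gs||Gs'|}\geq\kappa\frac{\sigma_2(G)}{\sigma_1(G)}.
\]
Since $G$ and $\rho_t(a)$ differ by bounded factors with bounded inverses, this proves \eqref{eq:anosov}.
\end{proof}

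\section{Loss of transversality}\label{sec:converse}
We now prove Theorem A(2), using the original signs of \S\ref{sec:models}. A \emph{saddle connection} is a segment of the flat metric that joins two zeros and has none in its interior. Saddle connections do not depend on $t$, and their directions in natural coordinates rotate with $\arg t$. Every open sector at a zero contains one. Otherwise, $S\setminus Z$ would contain an immersed infinite Euclidean sector, and $r$ would be unbounded.

\subsection{Transport along a saddle connection}
Let $I$ run from $P$ to $P'$. Continue the natural coordinate and frame from $P$ along $I$. At $P'$ use $w'=w-w(P')$, with $\arg w'=\arg w+\pi$ on $I$. Objects at $P'$ carry a prime.

\begin{lem}\label{lem:saddle}
Let $|t|\to\infty$ while the direction of $I$ stays in a compact subset of the open $j$th outgoing sector. In the frames $\eta$ and $\eta'$, the transport $G_I$ along $I$ satisfies
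\[
e^{-\Lambda_j(w(P'))}G_I\longrightarrow v'_j\otimes v_j^*.
\]
\end{lem}
\begin{proof}
We may assume that the direction converges. Cut $I$ at flat distance $\varrho$ from both ends. Divide the transport along each piece by $e^{\lambda_jL}$, where $L$ is its length. On $I$, the function $r$ is at least a fixed multiple of the distance to the nearer end. So on the middle piece $\int|B|=O(e^{-\kappa\varrho})$, and the normalized transport is $e_j\otimes e_j^*+O(e^{-\kappa\varrho})+o(1)$. By Lemma \ref{lem:model}, the end pieces converge to the corresponding transports in the models. As $\varrho\to\infty$, these tend to $e_j\otimes v_j^*$ and $v_j'\otimes e_j^*$, by Levinson's theorem and Lemma \ref{lem:recessive}.
\end{proof}

\subsection{A change of sign}
\begin{proof}[Proof of Theorem A(2)]
By hypothesis, the products $h_mh_{m+1}$, taken over all zeros and all $0\leq m<N-n$, are non-zero and take both signs. The graph formed by the saddle connections is connected and has an edge at every zero. So there are a saddle connection $I$ from $P$ to $P'$, and indices $m,m'$, with
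\begin{equation}\label{eq:opposite}
h_mh_{m+1}h'_{m'}h'_{m'+1}<0.
\end{equation}
Choose a value of $\arg t$ for which $I$ has the critical direction $\tau$. For this value, choose at every zero one saddle connection leaving in each open outgoing sector, and one arriving in each open incoming sector. Let $J$ be a small closed interval of arguments, centred at the chosen value, on which these finitely many saddle connections remain non-critical. All limits below are as $|t|\to\infty$, uniformly for $\arg t\in J$.

Start from the outgoing sector $-m'$ at $P'$ and follow its chosen saddle connection. It arrives at a zero in some incoming sector $i$. Continue from the outgoing sector $i$ at that zero, and so on. The path is eventually periodic. By Lemma \ref{lem:saddle}, the transports along its segments converge projectively to maps of rank one. Consecutive limits have non-zero product, because $v_i^*(v_i)=1$.

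The transport $G_1$ around one period thus converges projectively to a rank one map with non-zero trace. So it is proximal for large $|t|$. If $G_0$ is the transport along the initial part of the path, then $G_0^{-1}G_1G_0$ is the holonomy of a fixed loop at $P'$. Its repelling hyperplane converges to $\ker v'^*_{-m'}$. Running the construction backwards from the incoming sector $m+1$ at $P$, we obtain a fixed loop at $P$ whose holonomy is proximal, with attracting line converging to $\C v_{m+1}$.

Since $f$ is odd, the antilinear involution that fixes every $e_j$ commutes with \eqref{eq:ode}. It defines a real form of the space of flat sections. A change of natural coordinate or frame multiplies this real form by a unit scalar, so its projectivization is preserved by the holonomy. The line and the hyperplane above are therefore real. Use the real form given by a natural frame along $I$ that depends continuously on $t$. The $v_j$ and $v'^*_j$ are real by uniqueness. So we can choose a real generator $s_t\to v_{m+1}$ of the line and a real equation $s_t^*\to v'^*_{-m'}$ of the hyperplane, both continuous in $\arg t$.

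Consider the real function $s_t^*(G_Is_t)$. At one end of $J$, the segment $I$ lies in the outgoing sector $0$, and at the other end it lies in the sector $1$. By Lemma \ref{lem:saddle} and Proposition \ref{prop:stokes}, the values at the two ends converge, after multiplication by positive numbers, to
\[
v'^*_{-m'}(v'_0)\,v_0^*(v_{m+1})=h'_{m'}h_{m+1}\qquad\text{and}\qquad v'^*_{-m'}(v'_1)\,v_1^*(v_{m+1})=h'_{m'+1}h_m.
\]
These have opposite signs by \eqref{eq:opposite}. So for each large $|t|$, the function vanishes at some point of $J$ but not at its ends.

Its vanishing means that the attracting line of $\rho_t(a)$ lies in the repelling hyperplane of $\rho_t(a')$, for two fixed elements $a,a'\in\pi_1(S)$. For projective Anosov representations, this incidence depends only on $a$ and $a'$. Hence the $\rho_t$ with $\arg t\in J$ are not all projective Anosov.
\end{proof}

\section{Positivity of Stokes polynomials}\label{sec:positive}
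Write each hole as $N/2+o$ with $|o|\leq N/2$, and call $o$ its \emph{offset}. With $\beta=2\pi/N$, we have
\[
H_P(X)=\prod_o(1+e^{io\beta}X).
\]
Note that $p_n=N/2-(d_0+1)/2$.

\subsection{Products over progressions}
Let $O_M=\{-M+1,-M+3,\dots,M-1\}$. The first part of the next lemma is the $q$-binomial theorem. The second is due to Evans--Greene \cite{EG}; we include a proof because we need the endpoint cases.

\begin{lem}\label{lem:poly}
Let $\beta>0$ and $M\geq1$.
\begin{enumerate}
\item If $M\beta<\pi$, then $\prod_{o\in O_M}(1+e^{io\beta}X)$ has positive coefficients.
\item Let $F(X)=1+2X\cos\psi+X^2$, where $0\leq\psi\leq\pi/2$, and suppose that $2M\beta\leq\pi$. Then $G(X)=\prod_{o\in O_M}F(e^{io\beta}X)$ has non-negative coefficients. They are all positive if $\psi<\pi/2$. Those of even degree are positive if $2M\beta<\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the coefficient of $X^k$ is $\prod_{j=1}^k\sin((M+1-j)\beta)/\sin j\beta$.

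In (2), the coefficients $a_k$ of $G$ are real and satisfy $a_k=a_{2M-k}$. Comparing coefficients in
\[
G(e^{i\beta}X)F(e^{-iM\beta}X)=G(e^{-i\beta}X)F(e^{iM\beta}X)
\]
gives
\[
a_k\sin k\beta=2\cos\psi\,\sin((M+1-k)\beta)\,a_{k-1}+\sin((2M+2-k)\beta)\,a_{k-2},
\]
with $a_0=1$ and $a_{-1}=0$. All three claims follow by induction on $k\leq M$.
\end{proof}

\subsection{Nested and separated zeros}
\begin{proof}[Proof of Theorem B]
Let $P\in Z$ and $d=d_0\geq1$. There is an $a$ with $0\leq a<\ell$ such that $d_k=1$ for $1\leq k\leq a$ and $d_k=0$ for $a<k\leq\ell$. Thus $N=n+d+2a$. The offsets are
\[
-\tfrac{d-1}2,\ -\tfrac{d-3}2,\ \dots,\ \tfrac{d-1}2\qquad\text{and}\qquad\pm\bigl(\tfrac{d-1}2+2j\bigr),\quad1\leq j\leq a.
\]
Since $2a\leq n-2$, every offset satisfies $|o|\leq(N-3)/2$.

Suppose that $d$ is odd. The even offsets form a set $O_M$ with $M<N/2$, and so do the odd offsets, if there are any. By Lemma \ref{lem:poly}(1), $H_P$ has positive coefficients.

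Suppose that $d$ is even. The positive offsets split into two progressions of the form $o_1,o_1+2,\dots,o_1+2(M-1)$, one with $o_1=\frac12$ and one, possibly empty, with $o_1=\frac32$. Together with its negative, each contributes a factor $G$ as in Lemma \ref{lem:poly}(2), with $\psi=(o_1+M-1)\beta$. The bound $o_1+2(M-1)\leq(N-3)/2$ gives
\[
\psi\leq\frac\pi2-\frac\beta2\Bigl(\frac32-o_1\Bigr),\qquad2M\beta\leq\pi-\beta\Bigl(o_1-\frac12\Bigr).
\]
So the factor with $o_1=\frac12$ has positive coefficients and degree at least two. The other factor has even degree and non-negative coefficients, which are positive in even degrees. Their product has positive coefficients.

In both cases Theorem A(1) applies with $\epsilon=1$.
\end{proof}

\begin{proof}[Proof of Corollary C]
At a point of $D_0$ we have $H_P=1+X$. If $n$ is even, then $H_P=1-X$ at a point of $D_{n/2}$. At a point of $D_k$ with $0<k<n/2$, we have $N=n+2$, and the offsets are $\pm(k+\frac12)$. So
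\[
H_P(X)=1+2X\cos\frac{(2k+1)\pi}{n+2}+X^2.
\]
In every case $h_1$ has the sign of $n-4k$, and no coefficient vanishes. Both signs occur by hypothesis, so Theorem A(2) applies.
\end{proof}

\end{document}
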